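\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Hopf lemma for smooth CR mappings]{The Hopf lemma and unique continuation for smooth CR mappings}
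\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hopf lemma for smooth CR mappings between generic submanifolds of the same dimension. If the source is of finite type, and is either holomorphically nondegenerate or real-analytic, then a mapping whose Jacobian is not identically zero is CR transversal at every point. Nothing is assumed about the geometry of the target, or about the fibers or the Taylor series of the mapping. Unique continuation theorems for CR mappings follow. For hypersurfaces, finite type alone suffices in $\C^2$, and we show that it does not suffice in $\C^3$. We also give a version for mappings in different dimensions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Hopf lemma for CR mappings that are smooth ($C^\infty$) but need not extend holomorphically. We ask when a mapping that has full rank somewhere must be transversal to the target everywhere. Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be smooth generic submanifolds of the same codimension $d\geq1$. A smooth CR mapping $h\colon M\to M'$ is called {\it CR transversal} at $p\in M$ if
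\begin{equation}\label{trans}
dh(T_pM)+T^c_{h(p)}M'=T_{h(p)}M',
\end{equation}
where $T^cM'$ is the complex tangent bundle of $M'$. If $d=1$ and $h$ is the boundary value of a holomorphic mapping $H$, then \eqref{trans} says that $\rho'\circ H$ has nonzero normal derivative at $p$, where $\rho'$ is a defining function for $M'$.

At each $x\in M$, the differential of $h$ extends uniquely to a complex linear map $h_Z(x)\colon\C^N\to\C^{N'}$. When $N=N'$, we put $\Jac h:=\det h_Z$. We write $\Jac h\not\equiv0$ if this function does not vanish identically on any neighborhood of $p$ in $M$. A smooth function is {\it flat} at $p$ if its Taylor series at $p$ is zero.

For $N=N'$ and pseudoconvex hypersurfaces, transversality is a consequence of the classical Hopf lemma; see Forn\ae ss \cite{Fo78}. Without pseudoconvexity, it has been derived from the condition $\Jac h\not\equiv0$ under three kinds of additional hypotheses.
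\begin{enumerate}
\item[(1)] {\it The Jacobian is not flat at $p$.} The problem is then one about formal power series. It was solved by Baouendi and Rothschild \cite{BR90} for essentially finite hypersurfaces. After work of Ebenfelt and Rothschild \cite{ER06}, it was solved by Ebenfelt and Son \cite{ES12a} for all generic submanifolds of finite type.
\item[(2)] {\it The target is minimally convex at $h(p)$.} This was treated in \cite{BR93} for minimal hypersurfaces $M$.
\item[(3)] {\it The fiber $h^{-1}(h(p))$ is compact.} This was treated by Baouendi, Huang, and Rothschild \cite{BHR95} for essentially finite hypersurfaces $M$; see also \cite{HP96}.
\end{enumerate}
For related results, see \cite{CR94}. These works leave open whether any of the three hypotheses is needed. The difficulty is that a nonzero smooth CR function can be flat at a point, even on the sphere. To exclude such behavior for mappings is a problem of unique continuation at the boundary, of the kind studied in \cite{ABR90}, \cite{BL90}, \cite{HK93}. We shall remove all three hypotheses for holomorphically nondegenerate sources of finite type, in every codimension $d$, and show that this cannot be done for all sources of finite type.

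We need some notation to state the results. Let $\rho=(\rho_1,\ldots,\rho_d)$ and $\rho'$ be real local defining functions for $M$ and $M'$. Let $L_1,\ldots,L_n$, $n=N-d$, be a local basis of the CR vector fields, that is, the $(0,1)$-vector fields tangent to $M$. The manifold $M$ is of {\it finite type} at $p$ if the $L_j$, the $\bar L_j$, and their iterated brackets span $\C T_pM$. We put
\[
R:=\rho_Z|_M,\qquad R':=\rho'_{Z'}\circ h.
\]
These are matrices of smooth functions on $M$, of sizes $d\times N$ and $d\times N'$. For a matrix $T$ of smooth functions, let $\cL T$ be the matrix with infinitely many rows obtained by stacking the matrices $L^\alpha T$, $\alpha\in\mathbb Z_+^n$. We denote by $\kappa(M,p)$ the largest size of a minor of $\cL R$ that is not flat at $p$. This integer and the rank of $\cL R'$ do not depend on the choices made.

We say that $M$ is {\it holomorphically nondegenerate} at $p$ if $\kappa(M,p)=N$. Equivalently, no nontrivial formal holomorphic vector field is tangent to $M$ at $p$. Every essentially finite hypersurface, and hence every hypersurface of finite D'Angelo type, is of finite type and holomorphically nondegenerate. We refer to \cite{BER99} for these notions.

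Our main result is the following.

\begin{Thm}\label{main}
Let $M,M'\subset\C^N$ be smooth generic submanifolds of the same dimension, with $M$ of finite type at $p$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is holomorphically nondegenerate at $p$.
\item[(b)] $M$ is real-analytic.
\end{enumerate}
If $h\colon M\to M'$ is a smooth CR mapping with $\Jac h\not\equiv0$, then $h$ is CR transversal at $p$.
\end{Thm}

\begin{Rem}\label{rmk}
For a hypersurface in $\C^2$, finite type implies (a). Indeed, the minor of $\cL R$ formed by the rows $R$ and $L_1R$ represents the Levi form, and this cannot be flat at a point of finite type. Thus the Hopf lemma holds for every smooth hypersurface of finite type in $\C^2$ and every smooth target hypersurface. To our knowledge, this case is already new.
\end{Rem}

In case (a), it follows that $\Jac h$ vanishes at $p$ to an order bounded in terms of $M$ alone (Theorem \ref{jac}). For hypersurfaces, we obtain a unique continuation theorem in which nothing at all is assumed about the mapping.

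\begin{Cor}\label{uc}
Let $M,M'\subset\C^N$ be smooth hypersurfaces. Assume that $M$ is of finite type and holomorphically nondegenerate at $p$, and that $M'$ contains no complex curves. Then a smooth CR mapping $h\colon M\to M'$ is either constant near $p$ or CR transversal at $p$. In particular, if $dh(p)=0$, then $h$ is constant near $p$.
\end{Cor}

When $N'>N$, transversality at all points is exceptional. For holomorphic mappings between real-analytic hypersurfaces, Baouendi, Ebenfelt, and Rothschild \cite{BER07} found conditions giving transversality on a dense open set, and showed that it may fail on the complement; see also \cite{ES12b}. Huang, Zhang, and Zhu \cite{HZZ26} showed that it may fail even for Levi nondegenerate hypersurfaces of the same signature, though not if the target is a hyperquadric. We shall deduce Theorem \ref{main} from the next result. It passes from a dense set to every point, and it holds for all $N$ and $N'$.

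\begin{Thm}\label{diffdim}
Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be smooth generic submanifolds of the same codimension, with $M$ of finite type at $p$. Let $h\colon M\to M'$ be a smooth CR mapping that is CR transversal on a dense subset of a neighborhood of $p$. If
\begin{equation}\label{rank}
\rk\,\cL R'(x)\leq\kappa(M,p)\quad\text{for all $x\in M$ near $p$},
\end{equation}
then $h$ is CR transversal at $p$.
\end{Thm}

The bound \eqref{rank} cannot be raised by one (Example \ref{exrank}). Corollary \ref{uc} fails when the target has higher dimension (Example \ref{exuc}). The following result shows that the conditions (a) and (b) cannot be omitted from Theorem \ref{main}, although neither is needed for holomorphic mappings \cite{ES12a}.

\begin{Thm}\label{counter}
There exist a smooth hypersurface $M\subset\C^3$ of finite type at $0$, a real-algebraic hypersurface $M'\subset\C^3$, and a smooth CR mapping $h\colon M\to M'$ with $\Jac h\not\equiv0$ that is not CR transversal at $0$. In $\C^4$ there is such an example in which $M'$ is a nondegenerate hyperquadric and $h$ is flat at $0$.
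\end{Thm}

In both examples, $M$ has the same Taylor series at $0$ as a real-algebraic hypersurface, to which Theorem \ref{main} applies. So the validity of the Hopf lemma is not determined by the Taylor series of the source. We do not know whether finite type can be weakened to minimality for smooth hypersurfaces in $\C^2$.

Let us describe the proof. Transversality means that a certain real matrix $a$ is invertible. We study $a^{-1}$ on the set where it exists. It satisfies {\it linear} equations, in which $h$ and $M'$ enter only through a smooth coefficient. We prolong these to a complete system whose coefficients have poles, and show that the poles can be removed up to flat errors. Then $a^{-1}$ stays bounded along a ray ending at $p$. Complete systems have been used for CR mappings in \cite{Ha97}, \cite{Eb01}, \cite{KZ05}. To remove the poles we use the fact that, at a point of finite type, no formal divisor is both holomorphic and antiholomorphic. This idea comes from \cite{ES12a}, where it is applied to the factors of a Jacobian that is not flat.

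\section{Examples and a lemma}

We first express transversality in terms of $R$ and $R'$. After an affine change of coordinates, we may assume that $p=0$ and $T_0M=\{\im w=0\}$, where $Z=(z,w)\in\C^n\times\C^d$. The restrictions of $dZ_1,\ldots,dZ_N,d\bar z_1,\ldots,d\bar z_n$ to $M$ form a basis of $\C T^*M$ near $0$. From now on,
\[
D_1,\ldots,D_N,\ L_1,\ldots,L_n
\]
denotes the dual basis. These vector fields commute with each other, and the $L_j$ are a basis of the CR vector fields. The entries of $h_Z$ are the functions $D_jh_k$, so they are CR functions. We shall use two consequences of the Leibniz rule. If $P$ is a matrix of CR functions, then $\cL(TP)=(\cL T)P$. If $c$ is a smooth invertible matrix, then $\cL(cT)$ and $\cL T$ have the same row space at each point.

\begin{Lem}\label{lem}
There is a smooth real $d\times d$ matrix $a$, defined near $p$ on $M$, such that
\begin{equation}\label{basic}
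R'h_Z=aR.
\end{equation}
The mapping $h$ is CR transversal at $x$ if and only if $\det a(x)\neq0$. This holds in particular if $N=N'$ and $\Jac h(x)\neq0$.
\end{Lem}

\begin{proof}
The components of $\theta:=i\partial\rho|_M=iR\,dZ$ are real $1$-forms, and they are a basis of the annihilator of $T^cM$. Define $\theta'$ on $M'$ in the same way. Since $h$ is CR, we have $h^*\theta'=a\theta$ with $a$ smooth and real, and \eqref{trans} holds at $x$ exactly when $a(x)$ is invertible. Since $h^*\theta'=iR'h_Z\,dZ$ and the $dZ_j$ are independent on $M$, we obtain \eqref{basic}. The last assertion follows because $R'$ has rank $d$.
\end{proof}

If $H$ is a smooth extension of $h$ with $\bar\partial H=0$ at the points of $M$, then $\rho'\circ H=a\rho$ to first order along $M$. This is how $a$ is computed in the examples.

\begin{Ex}
Let $M=M'=\{\im w=0\}\subset\C^2$ and $h(z,w)=(z,w^2)$. Then $\Jac h\not\equiv0$, but $h$ is not CR transversal at $0$. Thus finite type cannot be omitted in Theorem \ref{main}. For an example with $M$ holomorphically nondegenerate, see \cite[Example 6.2]{ER06}.
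\end{Ex}

\begin{Ex}\label{exrank}
The following mapping is taken from \cite{BER07}. Let $\rho=\im w-|z|^2$ on $\C^2$, let $\rho'=\im w'+|z_1'|^2-|z_2'|^2$ on $\C^3$, and let
\[
H(z,w)=\big(z+z^2+\tfrac i2w,\ z-z^2-\tfrac i2w,\ -2zw\big).
\]
Then $a=-4\re z$, so transversality holds on a dense set and fails at $0$. Here $\kappa(M,0)=2$ and $\rk\,\cL R'\leq3$. Hence \eqref{rank} is sharp.
\end{Ex}

The remaining examples use a flat function of one variable. Let $\sigma(w):=(-iw)^{-1/3}$ be the principal branch, defined off the ray $\{-it\colon t\geq0\}$. It satisfies $\re\sigma\geq|w|^{-1/3}/2$. Let $\chi$ be smooth on $\C\setminus\{0\}$, homogeneous of degree zero, equal to $0$ near this ray, and equal to $1$ on the sector $S:=\{\im w>-|w|/2\}$. The functions
\begin{equation}\label{flat}
G:=\chi e^{-\sigma},\qquad \psi_1:=G/|w|^2,\qquad \psi_2:=\chi e^{-2\sigma+\bar\sigma}
\end{equation}
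extend smoothly to $\C$ and are flat at $0$. On $S$, the function $G$ is holomorphic, $G$ and $G'$ have no zeros, and $G^3=|G|^2\psi_2$. In particular, $\bar\partial G=0$ at every point of $S\cup\{0\}$.

\begin{Ex}\label{exuc}
Put $g(Z):=G(i(1-Z_1))$, and let $M\subset\C^2$ be defined near $p=(1,0)$ by
\[
|Z_1|^2+|Z_2|^2+|g(Z)|^2=1.
\]
This hypersurface is strictly pseudoconvex near $p$. It lies in the closed unit ball, so $g$ is CR on $M$. The mapping $h:=(gZ_1,gZ_2,g,0)$ is nonconstant, is flat at $p$, and sends $M$ into the hypersurface $M'\subset\C^4$ given by
\[
\im Z_4'=|Z_1'|^2+|Z_2'|^2-|Z_3'|^2+|Z_3'|^4.
\]
We check that $M'$ contains no complex curves. If $\gamma$ is a holomorphic map of a disc into $M'$, then taking the Laplacian gives $|\gamma_1'|^2+|\gamma_2'|^2+|2\gamma_3\gamma_3'|^2=|\gamma_3'|^2$. Suppose that $\gamma_3'\not\equiv0$. Then the map $(\gamma_1'/\gamma_3',\gamma_2'/\gamma_3',2\gamma_3)$ has constant norm, so it is constant, which is absurd. Hence $\gamma_3$ is constant, and therefore so is $\gamma$. Thus Corollary \ref{uc} does not extend to $N'>N$.
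\end{Ex}

\section{Proof of Theorem \ref{diffdim}}

The proof rests on two preliminary results. We use real coordinates $x=(x_1,\ldots,x_m)$ on $M$ that vanish at $p$, and write $\partial_j=\partial/\partial x_j$. We denote by $\cC$ the ring of germs at $0$ of smooth complex-valued functions on $M$.

The first result is a counterpart, for differential operators, of the fact that a Segre set of bounded order has nonempty interior at a point of finite type (see \cite{BER99}). The point is that the number $\nu$ below does not depend on the order of the operator.

\begin{Lem}\label{words}
Let $X_1,\ldots,X_l$ be germs of smooth complex vector fields which, together with their iterated brackets, span $\C T_0M$. There is a finite sequence of indices $i_1,\ldots,i_\nu$ such that every linear differential operator with coefficients in $\cC$ is a finite sum of operators of the form
\[
c\,X_{i_1}^{k_1}\cdots X_{i_\nu}^{k_\nu},\qquad c\in\cC,\quad k_1,\ldots,k_\nu\geq0.
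\]
\end{Lem}

\begin{proof}
Let $\cP_k$ be the set of $\cC$-linear combinations of products of at most $k$ of the $X_i$, with $\cP_0=\cC$ and $\cP_{-1}=0$. We have $\cP_j\cP_k\subset\cP_{j+k}$. Choose $r$ so that the brackets of length at most $r$ span $\C T_0M$. Then every vector field belongs to $\cP_r$, and every differential operator belongs to some $\cP_k$.

Let $\fg$ be the free nilpotent complex Lie algebra of step $r$ with generators $\xi_1,\ldots,\xi_l$. Its enveloping algebra $\cU=\bigoplus_k\cU_k$ is the quotient of the free associative algebra on the $\xi_i$ by the ideal generated by the brackets of length $r+1$. It is graded by $\deg\xi_i=1$. A bracket of length $r+1$ of the $X_i$ is a vector field, and so lies in $\cP_r$. Hence the substitution $\xi_i\mapsto X_i$ gives a well-defined linear map $\cU_k\to\cP_k/\cP_{k-1}$, whose image generates the quotient over $\cC$. By induction on $k$, it is enough to find $i_1,\ldots,i_\nu$ such that, for every $k$, the space $\cU_k$ is spanned by the monomials
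\begin{equation}\label{mon}
\xi_{i_1}^{k_1}\cdots\xi_{i_\nu}^{k_\nu},\qquad k_1+\cdots+k_\nu=k.
\end{equation}

The group $\exp\fg\subset\prod_k\cU_k$ is a connected algebraic group, generated by the closed connected subgroups $\exp(\C\xi_i)$. Such a group is the product of a finite sequence of the generating subgroups \cite[Proposition 2.2]{Bo91}. Thus, for suitable indices,
\[
\exp\fg=\exp(\C\xi_{i_1})\cdots\exp(\C\xi_{i_\nu}).
\]
Let $\lambda$ be a linear form on $\cU_k$ that annihilates the monomials \eqref{mon}, and extend it by zero in the other degrees. Expanding the product of exponentials, we see that $\lambda(\exp t\xi)=0$ for all $\xi\in\fg$ and $t\in\C$. Hence $\lambda(\xi^j)=0$ for all $\xi\in\fg$ and $j\geq0$. By polarization and the Poincar\'e--Birkhoff--Witt theorem, these powers span $\cU$. So $\lambda=0$, which proves the lemma.
\end{proof}

The next proposition is the main step. Note that no bound on $B$ is assumed near the boundary of $\Omega$.

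\begin{Pro}\label{system}
Assume that $M$ is of finite type at $0$. Let $R_0$ be a smooth $d\times\kappa$ matrix near $0$, such that some $\kappa\times\kappa$ minor $\Delta$ of $\cL R_0$ is not flat at $0$. Let $\mu$ be a smooth invertible $d\times d$ matrix near $0$. Let $\Omega$ be an open set that is dense in a neighborhood of $0$, and let $B$ be a smooth $d\times d$ matrix on $\Omega$. Suppose that on $\Omega\cap\{\Delta\neq0\}$ we have
\begin{equation}\label{linear}
B=R_0W,\qquad \bar B=B\mu,
\end{equation}
where $W$ is a $\kappa\times d$ matrix of smooth CR functions on that set.

Then there exist an integer $\ell\geq0$, a germ $q\in\cC$ that is not flat at $0$, and matrices $A_j$, $F_j$ over $\cC$ with $F_j$ flat at $0$, such that the following holds. The column vector $Y$ formed by the entries of the $\partial^\beta B$, $|\beta|\leq\ell$, satisfies
\begin{equation}\label{ode}
\partial_jY=\Big(A_j+\frac{F_j}{q}\Big)Y,\qquad j=1,\ldots,m,
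\end{equation}
at all points of $\Omega\cap\{q\neq0\}$ near $0$.
\end{Pro}

\begin{proof}
Consider smooth functions defined on open sets that are dense in some neighborhood of $0$, and identify two of them if they agree on such a set. They form a ring $\cF\supset\cC$, on which smooth vector fields and complex conjugation act. If $v\in\cC$ is not flat at $0$, then some derivative of $v$ has no zeros near $0$. So $\{v\neq0\}$ is dense near $0$, and $v$ is invertible in $\cF$. In particular, the entries of $B$ and $W$ belong to $\cF$.

Let $\cA\subset\cF$ be the ring of quotients $u/v$ with $u,v\in\cC$ and $v$ not flat. Let $\fm\subset\cA$ be the ideal of those quotients for which $u$ is flat. Both are stable under differentiation. Every element of $\cA\setminus\fm$ is invertible, so $\cA$ is a local ring. By Borel's theorem, Taylor expansion identifies $\cA/\fm$ with the field of fractions $K$ of $\cO:=\C[[x]]$.

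\medskip
{\it Step 1. The derivatives of $B$ span a finitely generated $\cA$-module.}
Let $\cE_k\subset\cF$ be the $\cA$-module generated by the entries of the $D^\beta W$ with $|\beta|\leq k$, and put $\cE:=\bigcup_k\cE_k$. Since $L_jD^\beta W=0$, we have $L_j\cE_k\subset\cE_k$. As the $D_j$ and $L_j$ form a basis, every vector field maps $\cE_k$ into $\cE_{k+1}$. Likewise, the conjugate module $\bar\cE_k$ is stable under the $\bar L_j$.

Let $s$ be the largest $|\alpha|$ that occurs in the rows of the minor $\Delta$. By \eqref{linear}, $\bar R_0\bar W=R_0W\mu$. Applying $\bar L^\alpha$ gives
\[
\overline{(L^\alpha R_0)}\,\bar W=\bar L^\alpha(R_0W\mu).
\]
Since $\bar\Delta$ is invertible in $\cA$, Cramer's rule shows that the entries of $\bar W$ lie in $\cE_s$. Differentiating and conjugating, we obtain
\[
\bar\cE_k\subset\cE_{k+s},\qquad \cE_k\subset\bar\cE_{k+s}.
\]
In particular, $\bar\cE=\cE$. Moreover, for every exponent $t\geq0$,
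\[
L_j^t\cE_k\subset\cE_k,\qquad
\bar L_j^t\cE_k\subset\bar L_j^t\bar\cE_{k+s}\subset\bar\cE_{k+s}\subset\cE_{k+2s}.
\]
Apply Lemma \ref{words} to the vector fields $L_j$, $\bar L_j$. It follows that every differential operator maps the entries of $W$ into $\cE_{2s\nu}$. Hence $\cE=\cE_{2s\nu}$ is finitely generated.

The entries of $B=R_0W$ lie in $\cE$. Conversely, $L^\alpha B=(L^\alpha R_0)W$, so Cramer's rule expresses $W$ in terms of derivatives of $B$. Therefore $\cE$ is also generated by the entries of the $\partial^\beta B$, $\beta\in\mathbb Z_+^m$.

\medskip
{\it Step 2. Modulo flat terms, the derivatives of $B$ have poles of bounded order along each divisor.}
The quotient $\cM:=\cE/\fm\cE$ is a finite-dimensional vector space over $K$. Smooth vector fields act on $\cM$ and satisfy the Leibniz rule. Let $\Lambda\subset\cM$ be the $\cO$-module generated by the classes of the entries of all the $\partial^\beta B$. By Step 1, $\Lambda$ spans $\cM$ over $K$.

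Let $\pi\in\cO$ be irreducible, and let $\cO_\pi\subset K$ be the localization of $\cO$ at the prime ideal $(\pi)$. We claim that
\begin{equation}\label{claim}
\text{$\Lambda$ is contained in a finitely generated $\cO_\pi$-submodule of $\cM$.}
\end{equation}
The ideal $(\pi)$ cannot be stable under all the $L_j$ and all the $\bar L_j$. Otherwise it would be stable under their brackets, and hence, by finite type, under every $\partial_j$. All derivatives of $\pi$ would then vanish at $0$, whereas $\pi\neq0$.

Suppose first that $L_i\pi\notin(\pi)$ for some $i$. Let $K_0\subset K$ be the subfield of elements annihilated by $L_1,\ldots,L_n$. If $c=u\pi^{-k}$, where $k\geq1$ and $u$ is a unit of $\cO_\pi$, then
\[
L_ic=\pi^{-k-1}(\pi L_iu-kuL_i\pi)\neq0.
\]
Thus $K_0\subset\cO_\pi$.

Let $V\subset\cM$ be the $K_0$-span of the classes of the entries of all the $D^\beta W$. The $L_j$ annihilate $V$. The $D_j$ commute with the $L_j$, so they preserve $K_0$ and $V$. Vectors of $V$ that are independent over $K_0$ are independent over $K$. Indeed, take a shortest relation among them over $K$, with one coefficient equal to $1$. Applying $L_j$ gives a shorter relation, which must be trivial, so all the coefficients lie in $K_0$. Hence $V$ is finite-dimensional over $K_0$. Since $K_0\subset\cO_\pi$, the $\cO_\pi$-module $\cO_\pi V$ is finitely generated. It is stable under the $D_j$ and $L_j$, hence under the $\partial_j$, and it contains the classes of the entries of $B=R_0W$. So it contains $\Lambda$.

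Suppose next that $\bar L_i\pi\notin(\pi)$ for some $i$. We repeat the argument with $\bar L_j$, $\bar D_j$, $\bar W$ in place of $L_j$, $D_j$, $W$. This is possible because $\bar\cE=\cE$. The resulting module again contains the classes of the entries of $B$, since $B=\bar R_0\bar W\mu^{-1}$ and $\mu^{-1}$ is smooth. This proves \eqref{claim}.

\medskip
{\it Step 3. The $\cO$-module $\Lambda$ is finitely generated.}
Choose a basis $e_1,\ldots,e_t$ of $\cM$ over $K$. Choose $0\neq g\in\cO$ such that the classes of the entries of $B$, and all the $\partial_je_i$, have coordinates in $\cO[1/g]$. Then every element of $\Lambda$ has coordinates in $\cO[1/g]$. By \eqref{claim}, these coordinates have poles of bounded order along each of the finitely many irreducible factors of $g$. Since $\cO$ is a unique factorization domain,
\[
\Lambda\subset g^{-k}(\cO e_1+\cdots+\cO e_t)
\]
for some $k$. Since $\cO$ is Noetherian, $\Lambda$ is finitely generated. Choose $\ell$ so that $\Lambda$ is generated by the classes of the entries of the $\partial^\beta B$ with $|\beta|\leq\ell$, and define $Y$ as in the statement.

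\medskip
{\it Step 4. Return to smooth functions.}
The classes of the entries of $Y$ span $\cE/\fm\cE$, and $\cE$ is finitely generated over the local ring $\cA$. By Nakayama's lemma, the entries of $Y$ generate $\cE$. By Step 3 and Borel's theorem, there are matrices $A_j$ over $\cC$ such that the entries of $\partial_jY-A_jY$ lie in $\fm\cE$. These entries are therefore linear combinations of the entries of $Y$ with coefficients in $\fm$. Taking a common denominator $q$ for the coefficients, we obtain \eqref{ode} as an identity in $\cF$. It thus holds on a dense subset of a neighborhood of $0$, and by continuity at all points of $\Omega\cap\{q\neq0\}$ in that neighborhood.
\end{proof}

We can now prove Theorem \ref{diffdim}.

\begin{proof}[Proof of Theorem \ref{diffdim}]
Put $\kappa:=\kappa(M,p)$ and $\Omega:=\{\det a\neq0\}$, with $a$ as in Lemma \ref{lem}. By assumption, $\Omega$ is dense near $0$. We must show that $0\in\Omega$.

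Choose a $\kappa\times\kappa$ minor $\Delta$ of $\cL R$ that is not flat at $0$. Let $R_0$ and $P$ be the submatrices of $R$ and $h_Z$ formed by the $\kappa$ columns that occur in $\Delta$. Then $P$ is CR, and $R'P=aR_0$ by \eqref{basic}. Choose a constant $N'\times d$ matrix $e$ such that $\eta:=R'e$ is invertible near $0$. Put
\[
B:=a^{-1}\eta\quad\text{on }\Omega,\qquad \mu:=\eta^{-1}\bar\eta.
\]
Since $a$ is real, $\bar B=B\mu$.

On $\Omega\cap\{\Delta\neq0\}$, the matrix $(\cL R')P=\cL(aR_0)$ has rank $\kappa$. By \eqref{rank}, its columns are a basis of the column space of $\cL R'$. Hence there is a unique $\kappa\times d$ matrix $W$ on this set such that
\begin{equation}\label{W}
(L^\alpha R')e=(L^\alpha R')PW\qquad\text{for all }\alpha.
\end{equation}
It is smooth by Cramer's rule. Apply $L_j$ to \eqref{W} and subtract the same identity for the operator $L_jL^\alpha$. We obtain $(\cL R')P\,L_jW=0$, so $W$ is CR. For $\alpha=0$, the identity \eqref{W} reads $\eta=aR_0W$, that is, $B=R_0W$. Thus Proposition \ref{system} applies.

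Let $q_k$ be the first nonzero homogeneous term in the Taylor series of $q$. Choose an open cone $\Gamma\subset\R^m\setminus\{0\}$ on which $|q_k(x)|\geq2c|x|^k$ for some $c>0$. For small $\varepsilon>0$, we have $|q(x)|\geq c|x|^k$ on $\Gamma_\varepsilon:=\Gamma\cap\{|x|<\varepsilon\}$. Since the $F_j$ are flat, the coefficients of \eqref{ode} are bounded on $\Gamma_\varepsilon$.

By density, there is a point $x^0\in\Gamma_\varepsilon\cap\Omega$. Let $t_0\in[0,1)$ be the smallest number such that $tx^0\in\Omega$ for all $t\in(t_0,1]$. On this interval, \eqref{ode} gives
\[
\Big|\frac{d}{dt}Y(tx^0)\Big|\leq C\,|Y(tx^0)|.
\]
By Gronwall's inequality, $Y(tx^0)$ is bounded on $(t_0,1]$. Hence so is $a^{-1}=B\eta^{-1}$. It follows that $a(t_0x^0)$ is invertible, that is, $t_0x^0\in\Omega$. As $\Omega$ is open, the minimality of $t_0$ forces $t_0=0$. Thus $0\in\Omega$, and the theorem is proved.
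\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{counter}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a small connected neighborhood of $p$ in $M$, at every point of which $M$ is of finite type. By Chow's theorem, $U$ consists of a single CR orbit. The support of a continuous CR function on an embedded CR manifold is a union of CR orbits \cite[\S II.3]{Tr92}. Since $\Jac h$ is CR and does not vanish identically on $U$, the set $U_0:=\{\Jac h\neq0\}$ is dense in $U$. By Lemma \ref{lem}, $h$ is CR transversal on $U_0$.

It remains to verify \eqref{rank}. In case (a), the matrix $\cL R'$ has $N=\kappa(M,p)$ columns, so there is nothing to prove. In case (b), we may take $\rho$ and the $L_j$ to be real-analytic on $U$. The minors of $\cL R$ of size $\kappa(M,p)+1$ are flat at $p$, so they vanish on $U$. By \eqref{basic}, we have $(\cL R')h_Z=\cL(aR)$. On $U_0$ both $h_Z$ and $a$ are invertible, so there
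\[
\rk\,\cL R'=\rk\,\cL R\leq\kappa(M,p).
\]
By density, \eqref{rank} holds on $U$. Theorem \ref{diffdim} now gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We use the functions $G$, $\psi_1$, $\psi_2$ of \eqref{flat}, always evaluated at $w$. With coordinates $(z,w,\zeta)$ in $\C^3$, let
\begin{align*}
\rho&:=\im w-|z|^2-\im(\psi_1\zeta),\\
\rho'&:=|w'|^2\big(\im w'-|z'|^2\big)-\im\zeta',\\
H(z,w,\zeta)&:=(z,w,G\zeta).
\end{align*}
Near $0$, the set $M:=\{\rho=0\}$ is a smooth hypersurface. Its Levi form at $0$ is not zero, so it is of finite type there. On $M$ near $0$ we have $\im w\geq-|\psi_1(w)|$, and therefore $w\in S\cup\{0\}$. Hence $\bar\partial H=0$ at the points of $M$, and $h:=H|_M$ is a smooth CR mapping. Since $G=|w|^2\psi_1$, we have
\[
\rho'\circ H=|w|^2\rho.
\]
So $h$ sends $M$ into the real-algebraic hypersurface $M':=\{\rho'=0\}$, and $a=|w|^2$ vanishes at $0$. On the other hand, $\Jac h=G$ is different from zero at all points of $M$ with $w\neq0$.

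With coordinates $(z,w,\zeta_1,\zeta_2)$ in $\C^4$, let
\begin{align*}
\rho&:=\im w-|z|^2+\im(G^2\zeta_1-\psi_2\zeta_2),\\
\rho'&:=\im(Z_2'\bar Z_3')-|Z_1'|^2-\im Z_4',\\
H(z,w,\zeta_1,\zeta_2)&:=(Gz,\ Gw+G^3\zeta_1,\ G,\ G^3\zeta_2).
\end{align*}
As before, $M:=\{\rho=0\}$ is a smooth hypersurface of finite type at $0$, we have $w\in S\cup\{0\}$ on $M$ near $0$, and $h:=H|_M$ is CR. For $w\in S\cup\{0\}$, the identity $G^3=|G|^2\psi_2$ gives
\[
\rho'\circ H=|G|^2\rho.
\]
Thus $h$ sends $M$ into the nondegenerate hyperquadric $\{\rho'=0\}$. The mapping $h$ is flat at $0$, while $\Jac h=-G^7G'$ is different from zero wherever $w\neq0$.
\end{proof}

\section{Unique continuation for CR mappings}

We now turn to the consequences of Theorem \ref{main} for the order of vanishing of a CR mapping. If $M$ is holomorphically nondegenerate at $p$, we denote by $\omega(M,p)$ the least order of vanishing at $p$ of an $N\times N$ minor of $\cL R$. It is finite, and it is zero precisely when $M$ is finitely nondegenerate at $p$.

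\begin{Thm}\label{jac}
Let $M,M'\subset\C^N$ be smooth generic submanifolds of the same dimension, with $M$ of finite type and holomorphically nondegenerate at $p$. For a smooth CR mapping $h\colon M\to M'$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Jac h\not\equiv0$.
\item[(ii)] $h$ is CR transversal at $p$.
\item[(iii)] $\Jac h$ vanishes at $p$ to order at most $\omega(M,p)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Theorem \ref{main} shows that (i) implies (ii), and (iii) clearly implies (i). If (ii) holds, then $a$ is invertible near $p$, and \eqref{basic} gives $\cL R=\cL(a^{-1}R')\,h_Z$. Hence every $N\times N$ minor of $\cL R$ is a smooth multiple of $\Jac h$, which proves (iii).
\end{proof}

The case $\omega(M,p)=0$ gives the following.

\begin{Cor}
Let $M,M'\subset\C^N$ be smooth generic submanifolds of the same dimension, with $M$ of finite type and finitely nondegenerate at $p$. Then a smooth CR mapping $h\colon M\to M'$ with $\Jac h\not\equiv0$ is a local diffeomorphism at $p$.
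\end{Cor}

It remains to prove the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{uc}]
Suppose that $h$ is not CR transversal at $p$. By Theorem \ref{main}, $\Jac h$ vanishes on a connected neighborhood $U$ of $p$. Let $\Delta$ be an $N\times N$ minor of $\cL R$ that is not flat at $p$. After shrinking $U$, we may assume that $\{\Delta\neq0\}$ is dense in $U$. Let $r<N$ be the maximum rank of $h_Z$ on $U$. We must show that $r=0$.

Choose a nonempty open set $U_1\subset U$ on which $\Delta\neq0$ and a fixed $r\times r$ minor of $h_Z$ has no zeros. By Cramer's rule, there is a nowhere vanishing vector $u$ of smooth CR functions on $U_1$ with $h_Zu=0$. If $Ru$ vanished on $U_1$, then so would $(\cL R)u=\cL(Ru)$, which is impossible since $\Delta\neq0$. After shrinking $U_1$, we may therefore assume that $Ru$ has no zeros.

Then $\C^N=T^c_xM\oplus\C u(x)$ for $x\in U_1$, and so
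\[
dh(T_xM)=h_Z(x)\,\C^N.
\]
This is a complex subspace of dimension $r$. By the rank theorem, $h$ maps a small open subset of $U_1$ onto a submanifold of $M'$ whose tangent spaces are complex of dimension $r$. Such a submanifold is complex. Since $M'$ contains no complex curves, $r=0$, and $h$ is constant on $U$.
\end{proof}

\end{document}
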